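# Optimally narrow active-sterile neutrino resonances from CPT-violating potentials and altered dispersion relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how sharply resonant flavor conversion can be confined in energy when $N$ sterile neutrinos carry renormalizable CPT- and Lorentz-violating coefficients. We construct tuned models with almost complete short-baseline $\nu_\mu\to\nu_e$ conversion near an energy $E_0$. Their effect on three-flavor amplitudes falls off as $|E-E_0|^{-2N}$, compared with $|E-E_0|^{-1}$ for an ordinary resonance, and is bounded explicitly for every baseline and matter profile. A matching inequality shows that the exponent $2N$ is optimal. If overall phases are disregarded, it remains optimal whenever one active combination does not mix. Otherwise the best exponent is of order $N^2$.

## I. INTRODUCTION

The electron-like excess seen by MiniBooNE [1] is concentrated at a few hundred MeV and, like the older LSND signal [2], has no accepted explanation. MicroBooNE has excluded two empirical $\nu_e$ models of the excess [3] and strongly constrains conventional $3+1$ oscillations [4]. These data raise a question which is independent of the fate of either anomaly: how well can flavor conversion at a short baseline be confined to a narrow range of energies?

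Sterile neutrinos with altered dispersion relations single out an energy by way of a resonance [5]. Hollenberg and Päs [6] combined a CPT-odd and a CPT-even coefficient of the standard model extension [7] in a system of one active and one sterile flavor. They classified its resonances, separated those of neutrinos and antineutrinos, and showed that the CPT-odd term reduces the width at half maximum.

Later work found that the main obstacle lies in the tails of a resonance. Döring, Päs, Sicking and Weiler [8], following an observation of Huber, showed that a level crossing leaves behind a shift of the active mass splittings. They concluded that $3+1$ models are excluded and proposed a $3+3$ model with a flavor-blind shift. Barenboim *et al.* [9] found numerically that both kinds of model conflict with long-baseline data, in particular T2K. Smirnov and Valera [10] excluded resonance refraction, which has a similar tail, as the origin of the MiniBooNE excess.

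The closest positive result is the triple-resonance mechanism of Alves, Louis and deNiverville [11], in which narrow matter resonances are arranged to preserve the active splittings at high energies. Steep energy dependences have also been obtained by postulating them or by using operators of high dimension [12, 13]. To our knowledge the limits of the renormalizable framework have not been determined.

In this paper we find these limits for any number $N$ of sterile states. The idea is to merge all $2N$ roots of the resonance condition, so that the levels touch without crossing. The disturbed range of energies then grows with the baseline only as $L^{1/2N}$, and there is no antineutrino resonance. A single sterile state already removes the high-energy shift of Ref. [8]. The line shapes are modeled on Butterworth and Chebyshev filters [14], and tangent levels are known in time-dependent two-state problems as level glancing [15].

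Section II defines the model and derives a decoupling inequality. Section III constructs the resonances and proves their optimality. The main results are Eqs. (10), (12) and (15). Section IV evaluates the bounds for existing baselines.

## II. A 3+N MODEL WITH ALTERED DISPERSION RELATIONS

We write the effective Hamiltonian as $h_{\rm eff}=K/2E$ and use $\tau=L/2E$ as the evolution parameter. The three active amplitudes $\psi$ and the $N$ sterile amplitudes $\chi$ obey

$$
i\frac{d}{d\tau}\begin{pmatrix}\psi\\ \chi\end{pmatrix}=K\begin{pmatrix}\psi\\ \chi\end{pmatrix},\qquad
K=\begin{pmatrix}K_0&g\\ g^\dagger&D\end{pmatrix},\qquad D=M^2-aE-bE^2 .\tag{1}
$$

Here $K_0$ is the standard three-flavor matrix, including ordinary matter potentials which may vary along the path. We subtract the lightest active mass squared $m_0^2$ from all of $K$, so that $\|K_0\|\simeq2.5\times10^{-3}\,{\rm eV}^2$ in vacuo. Matrix norms are operator norms. The constant $3\times N$ matrix $g$ describes mass mixing, and $M^2$, $a$, $b$ are arbitrary constant Hermitian matrices.

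A CPT-odd coefficient common to all active flavors can be absorbed into $a$. For one active and one sterile flavor Eq. (1) is therefore the model of Ref. [6]. As in that work we neglect direction dependence. Antineutrinos of energy $E$ evolve with $K(-E)^*$.

Suppose that conversion is wanted at an energy $E_0$ and a baseline $L_0$. We define

$$
x=\frac{E}{E_0}-1,\qquad \tau_0=\frac{L_0}{2E_0},\qquad s=\frac{\tau}{\tau_0},\qquad G=\frac{\pi}{\tau_0},\qquad \omega=\tau_0\max\|K_0\| ,\tag{2}
$$

where the maximum is taken along the path. Antineutrinos correspond to $x=-E/E_0-1<-1$. The number $\omega$ bounds the standard oscillation phase at $s=1$ and is about $0.012$ for MiniBooNE.

Let $S$ be the active $3\times3$ block of the evolution matrix, and let $S_0$ be the evolution matrix of $K_0$ alone. We measure the departure from standard oscillations by

$$
\delta=\|S-S_0\| .\tag{3}
$$

Every active oscillation probability differs from its standard value by at most $2\delta$.

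To bound $\delta$ we eliminate the sterile states and keep track of the error. Where $D$ is invertible, put

$$
\Sigma=gD^{-1}g^\dagger,\qquad \Theta=gD^{-1},\qquad \theta=\|\Theta\| .\tag{4}
$$

For any Hermitian comparison matrix $K_1(\tau)$, Eq. (1) implies that $\xi=\psi-\Theta\chi$ satisfies

$$
i\frac{d\xi}{d\tau}=(K_0-\Sigma)\psi=K_1\xi+(K_0-\Sigma-K_1)\psi+K_1\Theta\chi .
$$

An initially active state has $\xi(0)=\psi(0)$. Integrating with the unitary evolution matrix $S_1$ of $K_1$ gives

$$
\|S-S_1\|\le\int\|K_0-\Sigma-K_1\|\,d\tau+\theta X\Big(1+\int\|K_1\|\,d\tau\Big),\tag{5}
$$

where $X\le1$ is the supremum of $\|\chi\|$ along the path over normalized active initial states. The derivation holds for blocks of any size. The choice $K_1=K_0$ yields

$$
\delta\le\|\Sigma\|\tau+\theta X(1+\omega s).\tag{6}
$$

## III. RESONANCES OF HIGHER ORDER

### A. Crossing and touching levels

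Take first $N=1$ and $g=Gu$, with $u=(\nu_e+\nu_\mu)/\sqrt2$. Neglecting $K_0$, the effective mixing angle between $u$ and the sterile state is given by

$$
\sin^22\tilde\theta=\frac{4G^2}{4G^2+D^2}.
$$

At a root of $D$ one finds $P_{\mu e}=\sin^4(\pi s/2)$, so conversion is complete at $s=1$.

Let $w$ be the half-width in $x$ of the region $|D|\le G$. Near a simple root $|D|\simeq G|x|/w$, and hence $\|\Sigma\|\simeq Gw/|x|$. The tail is thus fixed by the width, whichever values of $a$ and $b$ produced it.

This behavior persists for any $N$ in models with only shortcuts and matter-like potentials, where $M^2>0$ and $b\ge0$. The matrix $D/E$ then decreases strictly with $E>0$, so all poles of $\Sigma$ at positive energy are simple and have residues of one sign.

The situation changes for $b<0$. The two resonances found in Ref. [6] coincide when $a^2+4bM^2=0$. Then $D=Gx^2/w^2$, and the tail becomes $\|\Sigma\|=Gw^2/x^2$. We now extend this to roots of order $2N$.

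### B. A chain of sterile neutrinos

Let $e_1,\dots,e_N$ be the sterile basis vectors, and define $Je_k=e_{k+1}$ with $Je_N=0$. For $0<w\le0.1$ we choose

$$
g=G\,ue_1^\dagger,\qquad D=\mu^2(x-J)(x-J)^\dagger,\qquad \mu^2=Gw^{-2N}.\tag{7}
$$

This has the form (1), with

$$
M^2=\mu^2(1+J)(1+J)^\dagger,\qquad a=\frac{\mu^2}{E_0}(2+J+J^\dagger),\qquad b=-\frac{\mu^2}{E_0^2}.\tag{8}
$$

The matrix $M^2$ is positive definite. Since $\det D=(\mu x)^{2N}$, the only root lies at $E_0$ in the neutrino channel. Reversing the sign of $a$ moves it to the antineutrino channel.

From $(x-J)^{-1}=\sum_{k=0}^{N-1}J^kx^{-k-1}$, the vector $y=\mu^2D^{-1}e_1$ has components

$$
y_j=x^{j-1}\sum_{k=j}^Nx^{-2k}=x^{1-j}\sum_{k=1}^{N-j+1}x^{-2k}.
$$

The first form shows that $|y_j|\le|x|^{j-1}y_1$ for $|x|\le1$. The second shows that $|y_j|\le y_1$ for $|x|\ge1$. Consequently

$$
\Sigma=G\sigma\,uu^\dagger,\qquad \theta\le\sqrt N\,\sigma,\qquad
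\sigma(x)=w^{2N}y_1=\Big(\frac wx\Big)^{2N}\big(1+x^2+\dots+x^{2N-2}\big).\tag{9}
$$

Equation (6) now bounds the tails:

$$
\boxed{\;\delta\le\sigma(x)\Big[\pi s+\sqrt N\,(1+\omega s)\Big]\;}\tag{10}
$$

This holds for neutrinos and antineutrinos, for all baselines and for all density profiles. On the flanks of the resonance $\sigma\simeq(w/x)^{2N}$. For $|x|\ge1$ we have $\sigma\le Nw^{2N}/x^2$, so no mass shift survives at high energies.

It remains to show that conversion occurs across the whole interval $|x|<w$. We first set $K_0=0$. Active vectors orthogonal to $u$ are then stationary, and $S_{e\mu}=(S_{uu}-1)/2$. The vector $v=y/y_1$ satisfies

$$
e_1^\dagger v=1,\qquad Dv=\frac G\sigma\,e_1,\qquad \|v-e_1\|\le\frac{|x|}{\sqrt{1-x^2}} .
$$

The trial state $\Psi=u\cos\pi s-iv\sin\pi s$ therefore obeys

$$
\Big(K-i\frac d{d\tau}\Big)\Psi=G(e_1-v)\cos\pi s-i\frac G\sigma\,e_1\sin\pi s .\tag{11}
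$$

The distance between $\Psi$ and the exact solution is at most the integrated norm of this remainder. At $s=1$ this gives

$$
|S_{uu}+1|\le2\|v-e_1\|+2/\sigma .
$$

At the fixed baseline $L_0$ one has $s=1/(1+x)$. Because $|dS_{uu}/ds|\le\tau_0\|Ku\|=\pi$, the change in $s$ alters $S_{e\mu}$ by at most $\pi w/[2(1-w)]$. Restoring $K_0$ alters it by at most $\omega s$. Using $1/\sigma\le(x/w)^{2N}$ and $w\le0.1$, we obtain

$$
\boxed{\;\sqrt{P_{\mu e}(L_0)}\ \ge\ 1-\Big(\frac xw\Big)^{2N}-\eta,\qquad \eta=3w+\frac{\omega}{1-w}\;}\tag{12}
$$

The point $x=0$ is included by continuity. The resonance thus has a flat top, and for $\eta<1$ its area obeys

$$
\int P_{\mu e}(L_0)\,dE\ \ge\ 2wE_0\,(1-\eta)^{2+1/2N}\,\frac{8N^2}{(2N+1)(4N+1)} .\tag{13}
$$

### C. Limits on resonance widths

We next ask whether another choice of $g$, $M^2$, $a$ and $b$ could do better. Counting roots does not settle this, because separate or complex roots might interfere favorably.

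For the rest of this section we work in vacuo with $\omega\le0.02$, and we fix a window $|x|<W$ with $W\le1/2$. We call a model *$\epsilon$-hidden* if

$$
\delta\le\epsilon\,(1+s)\qquad\text{for all } s\ge0 \text{ and all } |x|\ge W .\tag{14}
$$

Outside the window such a model looks standard until $L/E$ exceeds $L_0/E_0$ by a factor of order $1/\epsilon$.

Consider the fraction of the window in which $P_{\mu e}(L_0)\ge1/2$. Let $\phi_N(\epsilon)$ be its supremum over all $\epsilon$-hidden models with $N$ sterile states. We shall prove

$$
\boxed{\;4\Big(\frac{\epsilon}{900}\Big)^{1/2N}\le\phi_N(\epsilon)\le4\,(32\,\epsilon)^{1/2N}\;}\tag{15}
$$

The upper bound holds for all $\epsilon$. The lower bound holds for sufficiently small $\epsilon$ at given $N$ and $W$. The exponent is therefore exact for each $N$, and the ratio of the two bounds tends to one as $N$ grows.

The upper bound rests on an inequality of a kind familiar from Zolotarev's problem for rational functions [16]. Let $r$ be a complex rational function of degree at most $n$, with $|r(t)|\le1$ for real $|t|\ge1$. Then

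$$
{\rm length}\,\{t\in(-1,1):|r(t)|\ge\Lambda\}\le8\,(2\Lambda)^{-1/n}.\tag{16}
$$

To prove this we may assume $\Lambda>1$, since otherwise the right side exceeds 2. We may also assume that the degree is exactly $n$, since a lower degree improves the bound.

The map $t=2\zeta/(1+\zeta^2)$ takes the unit disc onto the complement of the two rays. Let $\zeta_1,\dots,\zeta_n$ be the preimages of the poles. Multiplying $r$ by the corresponding Blaschke factors and applying the maximum principle gives

$$
|r|\le\prod_j\rho(\zeta,\zeta_j)^{-1},\qquad \rho(\zeta,\zeta')=\left|\frac{\zeta-\zeta'}{1-\bar\zeta'\zeta}\right| .
$$

The quantity $\rho$ is an increasing function of the hyperbolic distance. For real $\zeta$ it does not increase when $\zeta_j$ is replaced by its hyperbolic orthogonal projection onto the real diameter.

Write this projection as $\tanh z_j$, and put $\zeta=\tanh z$. Then $t=\tanh2z$, and with $t_j=\tanh2z_j$ we have

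$$
|t-t_j|=\frac{\sinh2|z-z_j|}{\cosh2z\,\cosh2z_j}\le2\tanh|z-z_j|\le2\rho(\zeta,\zeta_j).
$$

Here we used $\cosh2z\cosh2z_j\ge\cosh^2(z-z_j)$. Hence $|r|\ge\Lambda$ requires $\prod_j|t-t_j|\le2^n/\Lambda$. Pólya's theorem [17] states that a monic polynomial of degree $n$ has modulus at most $m$ on a real set of length at most $4(m/2)^{1/n}$. This proves Eq. (16).

Oscillation amplitudes are not rational in the energy, but their Laplace transforms in $s$ are. Define

$$
f(x)=1-\int_0^\infty e^{-s}S_{\mu\mu}\,ds=1-\big[(1+i\tau_0K)^{-1}\big]_{\mu\mu}.\tag{17}
$$

Only $N$ rows of $K$ depend on $x$, each quadratically. By Cramer's rule $f$ has degree at most $2N$. The same function describes antineutrinos for $x<-1$, because $K^*=K^T$ and transposition preserves diagonal elements. Let $f_0$ be the corresponding constant for $K_0$. Outside the window Eq. (14) gives

$$
|f-f_0|\le\int_0^\infty e^{-s}\delta\,ds\le2\epsilon .\tag{18}
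$$

Inside the window the baseline $L_0$ corresponds to $s\le2$. For such $s$ and any real $\lambda$,

$$
1-\cos\lambda s\le\Big(2+\frac{s^2}2\Big)\frac{\lambda^2}{1+\lambda^2}\le\frac{4\lambda^2}{1+\lambda^2}.\tag{19}
$$

We average over the eigenvalues $\lambda$ of $\tau_0K$, weighted by the $\nu_\mu$ content of the eigenstates, and find

$$
P_{\mu e}\le1-|S_{\mu\mu}|^2\le2\,{\rm Re}\,(1-S_{\mu\mu})\le8\,{\rm Re}\,f .
$$

Moreover ${\rm Re}\,f_0\le\omega^2$. For any threshold $P_*\ge16\omega^2$, the condition $P_{\mu e}\ge P_*$ therefore forces $|f-f_0|\ge P_*/16$. Applying Eq. (16) to $(f-f_0)/2\epsilon$ with $t=x/W$ gives

$$
\frac{{\rm length}\,\{|x|<W:\ P_{\mu e}(L_0)\ge P_*\}}{2W}\le4\Big(\frac{16\,\epsilon}{P_*}\Big)^{1/2N}.\tag{20}
$$

For $P_*=1/2$ this is the upper bound in Eq. (15). It requires neither small mixing nor heavy sterile states.

### D. Optimal resonances

The chain (7) already has the right exponent. To reach the prefactor 4 we spread its roots across the resonance and place zeros of $\Sigma$ outside the window. In terms of Chebyshev polynomials $T_k$, let

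$$
p(x)=\tfrac12T_N(x/w)=c\prod_{k=1}^N(x-x_k),\qquad q(x)=2^{2-N}\Big(\frac xW\Big)^{N-1}T_{N-1}\Big(\frac Wx\Big),\tag{21}
$$

with $q=1$ for $N=1$. The polynomial $q$ has degree at most $N-1$ and $q(0)=1$. We define a vector $\gamma$ by the expansion $q=\sum_j\gamma_j\prod_{k<j}(x-x_k)$, and set

$$
C=c\,[{\rm diag}(x-x_k)-J],\qquad \ell=(C^\dagger)^{-1}e_N .
$$

Inverting the bidiagonal matrix $C$ gives $\ell^\dagger e_1=1/p$ and $\ell^\dagger\gamma=q/p$.

For $\kappa>0$ let $Z_1={\rm diag}(1,\kappa,\dots,\kappa)$ and $Z_N={\rm diag}(\kappa,\dots,\kappa,1)$. The model

$$
D=G\,Z_1^{-1}CZ_N^{-1}C^\dagger Z_1^{-1},\qquad g=G\,u\gamma^\dagger Z_1^{-1}\tag{22}
$$

has the form (1), with $M^2>0$. We first choose $w$ small and then let $\kappa\to0$. In this limit $B=(Z_1DZ_1)^{-1}$ tends to $\ell\ell^\dagger/G$.

Outside the window $C^{-1}$ is bounded. The following limits are therefore uniform there:

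$$
\|\Sigma\|\to\frac{Gq^2}{p^2},\qquad \theta\to\frac{|q|}{p^2},\qquad \|D^{-1}\|\to\frac1{Gp^2}.\tag{23}
$$

In the same region $|q|\le2^{2-N}|x/W|^N$, and $|p|=2^{N-2}|x/w|^N[1+o(1)]$ as $w\to0$. All three limits are thus $O(w^{2N})$, and

$$
q^2/p^2\le256\,(w/4W)^{2N}[1+o(1)] .
$$

We also need $X$ to be small. Replace the initial state $(\psi,0)$ by $\tilde\Psi=(\psi,-\Theta^\dagger\psi)$, which changes the solution by at most $\theta$. Initially $K\tilde\Psi=((K_0-\Sigma)\psi,0)$, and in vacuo $\|K\tilde\Psi\|$ is conserved. The sterile part of $\tilde\Psi$ equals $D^{-1}(K\tilde\Psi)_{\rm s}-\Theta^\dagger\tilde\psi$. Hence

$$
X\le\|D^{-1}\|\,\|K_0-\Sigma\|+\theta(2+\theta)=O(w^{2N}).
$$

The last term of Eq. (6) is then $O(w^{4N})(1+s)$. Since $256\pi<900$, the model is $\epsilon$-hidden with

$$
\epsilon=900\,(w/4W)^{2N}\tag{24}
$$

for small $w$ and sufficiently small $\kappa$.

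Inside the resonance, for $p(x)\ne0$ and nonreal $z$, we have

$$
g(D-z)^{-1}g^\dagger=G^2\,\gamma^\dagger(1-zBZ_1^2)^{-1}B\gamma\;uu^\dagger\ \longrightarrow\ \frac{G^2q^2}{Gp^2-z}\,uu^\dagger .
$$

The active block of the resolvent of $K$ thus converges to that of a $3+1$ model with $g=Gqu$ and $D=Gp^2$. The spectral measures then converge weakly, and so $S$ converges at each $s$.

For $|x|\le w$ this limiting model has $p^2\le1/4$ and $q=1+O(w^2)$. The trial-state argument of Eq. (11), now with $v=e_1$, gives

$$
|S_{e\mu}(L_0)|\ge1-p^2-\omega-O(w)\ge0.73-O(w)>1/\sqrt2 .
$$

By dominated convergence, the part of $|x|\le w$ on which $P_{\mu e}\ge1/2$ has length tending to $2w$ as $\kappa\to0$. Thus $\phi_N\ge w/W$, and Eq. (24) completes the proof of Eq. (15).

### E. Flavor-blind phases

A phase common to all active flavors is unobservable, and the models of Refs. [8, 11] make use of this freedom. We therefore also consider

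$$
\delta_*=\min_\Omega\|S-e^{i\Omega}S_0\|\le\delta ,
$$

and write $\phi_N^*$ for the optimal fraction when $\delta_*$ replaces $\delta$ in Eq. (14). There are two cases.

**1. One active combination does not mix.** Suppose that $u_0^\dagger g=0$ for some unit vector $u_0$, which is automatic for $N\le2$. Equation (1) then gives

$$
\|u_0^\dagger(S-S_0)\|\le\omega\int_0^s\delta\,ds' .
$$

The optimal phase consequently obeys $|e^{i\Omega}-1|\le\delta_*+\omega\int_0^s\delta\,ds'$. It follows that $\delta\le2\delta_*+\omega\int_0^s\delta\,ds'$, and so

$$
\int_0^\infty e^{-s}\delta\,ds\le\frac2{1-\omega}\int_0^\infty e^{-s}\delta_*\,ds .
$$

Only this integral enters Eq. (18), and the model (22) belongs to the present class. Within this class Eq. (15) therefore holds for $\phi_N^*$, with 32 replaced by 66.

**2. All active combinations may mix.** For $N\ge6$, $n=\lfloor N/6\rfloor$ and small $\epsilon$, we find

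$$
c_N\,\epsilon^{1/[2n(2n-1)]}\le\phi_N^*(\epsilon)\le4\,(32\,\epsilon)^{1/[2N(N+6)]},\tag{25}
$$

with $c_N>0$ independent of $\epsilon$. The upper bound holds for every $N$ and $\epsilon$. The exponent $2N$ is thus replaced by one of order $N^2$.

For the upper bound let $\Pi$ project onto $\nu_\mu$, and consider

$$
\bar P=\int_0^\infty e^{-s}P_{\mu\mu}\,ds={\rm Tr}\,\big\{\Pi\,(1+i\tau_0[K,\,\cdot\,])^{-1}\Pi\big\}.
$$

As a linear map on matrices, the commutator has at most $(N+3)^2-9$ rows which depend on $x$. Hence $\bar P$ has degree at most $2N(N+6)$. Outside the window it differs from its standard value $\bar P_0\ge1-2\omega^2$ by at most $4\epsilon$.

Applying Eq. (19) to eigenvalue differences gives $P_{\mu e}\le1-P_{\mu\mu}\le4(1-\bar P)$. So $P_{\mu e}\ge1/2$ implies $|\bar P-\bar P_0|\ge1/16$, and Eq. (16) gives the upper bound.

For the lower bound consider the function

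$$
R(t)=\frac{R_0\,t^{2n-1}}{\prod_{j=1}^{2n}(t+j)}=\sum_{j=1}^{2n}\frac{R_j}{t+j},\qquad R(1)=G .
$$

Its residues alternate in sign. We use two groups of $3n$ sterile states and leave any others uncoupled.

- The first group consists of three chains (7) of length $n$, one coupled to each active flavor. We rescale them by $g\to\Lambda_1\sqrt{\Lambda_2/G}\,g$ and $D\to\Lambda_1^2D$. Together they give $\Sigma=\Lambda_2\sigma\mathbb 1$ and $\theta=O(1/\Lambda_1)$.
- The second group has energy-independent diagonal entries $j\Lambda_2$ and couplings $\sqrt{\Lambda_2|R_j|}$. For each $R_j>0$ one state couples to $u$. For each $R_j<0$ two states couple to an orthonormal pair of active vectors orthogonal to $u$.

We apply Eq. (5) twice, each time choosing $K_1$ so that its first term vanishes. For $\Lambda_1\to\infty$ the first group lowers all active levels by $\Lambda_2\sigma$. Up to an overall phase, this is the same as raising the levels of the second group to $\Lambda_2(j+\sigma)$. For $\Lambda_2\to\infty$ the second group then gives $\Sigma=R(\sigma)uu^\dagger$ plus a bounded multiple of the identity, with $\theta=O(\Lambda_2^{-1/2})$.

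Up to a phase, the active states therefore evolve with $K_0-R(\sigma)uu^\dagger$. The error is $o(1)(1+s)$, uniformly wherever $\sigma$ is bounded. Outside the window $\sigma=O(w^{2n})$, so we may take $\epsilon=O(w^{2n(2n-1)})$. Near $|x|=w$ we have $R(\sigma)\simeq G$, and $P_{\mu e}>1/2$ on an interval of length proportional to $w$. This proves Eq. (25).

The exponent of this construction first exceeds $2N$ at $N=24$, so it is mainly of structural interest.

## IV. DISCUSSION

We illustrate the chain (7) at the MiniBooNE baseline $L_0=541$ m, with $E_0=300$ MeV and $wE_0=2$ MeV. Then $G=0.69\ {\rm eV}^2$ and $\eta<0.033$. Equations (8) and (13) give the following values.

| | $N=1$ | $N=2$ |
|---|---|---|
| Sterile masses | 124 eV | 12 and 30 keV |
| Largest entry of $a$ | $1.0\times10^{-4}$ eV | 2.3 eV |
| $b$ | $-1.7\times10^{-13}$ | $-3.9\times10^{-9}$ |
| $\int P_{\mu e}\,dE$ | $>1.9$ MeV | $>2.6$ MeV |

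Averaged over 200–475 MeV, these areas correspond to appearance probabilities of about a percent, which is the size of the MiniBooNE excess. The full mass-squared matrix is nonnegative if $m_0^2\ge NGw^{2N}$.

Inside the Earth and below 5 GeV one has $\omega<0.03$, so Eq. (10) implies $\delta\le\sigma\,(3.2\,s+1.5)$ for $N\le2$. The next table lists this upper bound, with a dash where it is uninformative.

| Setting | $L$ (km) | $E$ | $N=1$ | $N=2$ |
|---|---|---|---|---|
| T2K | 295 | 400 MeV | 0.53 | $2.4\times10^{-4}$ |
| T2K | 295 | 600 MeV | 0.039 | $3.5\times10^{-6}$ |
| NOvA | 810 | 2 GeV | $1.0\times10^{-3}$ | $4.6\times10^{-8}$ |
| MINOS | 735 | 3 GeV | $2.4\times10^{-4}$ | $1.1\times10^{-8}$ |
| Atmospheric | 12742 | 200 MeV | – | 0.021 |
| Atmospheric | 12742 | 1 GeV | 0.19 | $9.8\times10^{-6}$ |
| Daya Bay ($\bar\nu$) | 1.6 | 4 MeV | 0.032 | $2.9\times10^{-6}$ |
| KamLAND ($\bar\nu$) | 180 | 4 MeV | – | $3.2\times10^{-4}$ |

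For comparison, a pure shortcut resonance with the same $G$ and $w$ has $D=(G/2w)(1-E^2/E_0^2)$. At the T2K peak of 600 MeV it produces an additional phase $\|\Sigma\|\tau\simeq3.8$. This is the kind of distortion found in Ref. [9], whose potentials contain a single power of the energy. With both coefficients present, the phase is reduced by a factor of $10^2$ with one sterile state and by $10^6$ with two. The long-baseline objections of Refs. [8, 9] therefore do not extend to the whole class (1).

For $N=1$ the low-energy mass shift is $Gw^2\simeq3\times10^{-5}\ {\rm eV}^2$, which would have to be included when fitting the solar parameters. For $N=2$ it is only $3\times10^{-9}\ {\rm eV}^2$. Long-baseline oscillations are still modified close to $E_0$. For $N=2$ at 295 km, the bound on $\delta$ drops below 0.02 at a distance of 36 MeV from $E_0$.

These models require fine tuning. The entries of $D(E_0)$ must be adjusted to better than $G$, a relative precision of $w^{2N}$. This is $4\times10^{-5}$ for $N=1$ and $2\times10^{-9}$ for $N=2$. In an underlying field theory, subleading corrections to $h_{\rm eff}$ would have to be included in that adjustment. We have not identified a symmetry which enforces it.

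We do not claim a fit to the anomalies. The example has no antineutrino signal and so does not address LSND, and we have not examined cosmological constraints. Its nearly monochromatic $\nu_e$ line must also face the MicroBooNE data [3], which disfavor a $\nu_e$ origin of the excess. The distinguishing signature is an exchange of $\nu_\mu$ and $\nu_e$ at one energy, with $P_{\mu e}(E_0)\simeq\sin^4(\pi L/2L_0)$ at short baselines.

## V. CONCLUSIONS

We have determined how well active-sterile resonances can be localized by one CPT-odd and one CPT-even coefficient matrix. Merging the roots of the resonance condition gives a flat-topped conversion peak whose flanks fall as $|E-E_0|^{-2N}$, with explicit error bounds for any baseline and matter profile. With two sterile states, a peak of MiniBooNE size changes the amplitudes at the T2K peak by less than $4\times10^{-6}$.

The exponent $2N$ is the best possible for amplitudes, and Eq. (15) fixes the optimal prefactor up to a factor which tends to one at large $N$. Disregarding an overall phase can improve the exponent only if all three active combinations mix with sterile states, and the optimum then grows as $N^2$. These limits apply to every resonance described by Eq. (1), whatever the origin of the present anomalies.
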